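\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{$\hfill\Box$\vspace*{.4cm}}

\begin{document}

\title{On power concave solutions of the super-linear Lane-Emden problem for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\Omega\subset\mathbb{R}^{N}$, $N\geq2$, be a bounded convex domain and let $1<p<q<p^{\ast}$. We prove that the Dirichlet problem for $-\Delta_{p}u=\lambda u^{q-1}$, $\lambda>0$, has a positive solution such that $u^{-(q-p)/p}$ is convex. No restriction is placed on the dimension, on the exponents or on the regularity of $\partial\Omega$. The solution minimizes the Sobolev quotient among all functions with this convexity property: the constraint turns out to produce no multiplier. We show that the constrained minimum agrees with the best constant of the immersion $W_{0}^{1,p}(\Omega)\hookrightarrow L^{q}(\Omega)$ to first order as $q\rightarrow p$ when $\Omega$ is smooth, and in the limit $q\rightarrow p^{\ast}$ when $p<N$. An explicit $L^{\infty}$ estimate, with a constant independent of the domain, is also obtained.
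\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^{N}$, $N\geq2$, be a bounded convex domain. This paper deals with the positive weak solutions of
\begin{equation}
\left\{
\begin{array}{rcll}
-\Delta_{p}u & = & \lambda u^{q-1} & \text{in }\Omega,\\
u & = & 0 & \text{on }\partial\Omega,
\end{array}
\right.  \label{LE}
\end{equation}
where $\lambda>0$, $\Delta_{p}u=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ and $1<p<q<p^{\ast}$. As usual, $p^{\ast}=Np/(N-p)$ if $p<N$ and $p^{\ast}=\infty$ otherwise. We write $\|\cdot\|_{s}$ for the norm of $L^{s}(\Omega)$ and set
\[
\mathcal{R}_{q}(u):=\frac{\|\nabla u\|_{p}^{p}}{\|u\|_{q}^{p}},\qquad
\lambda_{q}:=\min\left\{\mathcal{R}_{q}(u):u\in W_{0}^{1,p}(\Omega)\setminus\{0\}\right\}.
\]
Suitable multiples of the positive minimizers of $\mathcal{R}_{q}$ solve (\ref{LE}); they are the ground states. The number $\lambda_{p}$ is the first eigenvalue of the $p$-Laplacian, and $e_{p}$ denotes the positive first eigenfunction with $\|e_{p}\|_{\infty}=1$.

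Two basic questions arise in a convex domain: whether the positive solution is unique, and whether it inherits the convexity of $\Omega$. For $q\leq p$ both have been answered. If $q<p$ the solution is unique \cite{DS} and $u^{(p-q)/p}$ is concave, while $\ln e_{p}$ is concave. See \cite{Ko,Ke} for the Laplacian and \cite{Sa,BMS} for general $p$. The natural continuation of these statements to $q>p$ is that
\begin{equation}
u^{-\gamma}\text{ is convex in }\Omega,\qquad\gamma:=\frac{q-p}{p}. \label{conc}
\end{equation}
We call a function satisfying (\ref{conc}) \emph{power concave}. The proofs for $q\leq p$ rest on comparison or concavity maximum principles, which fail in the super-linear case. For general nonlinearities a positive solution in a convex domain need not even have convex superlevel sets \cite{HNS}.

For the Laplacian, Lin \cite{Lin} proved that in convex planar domains the ground state is unique and power concave. Lee and V\'{a}zquez \cite{LV} obtained a power concave solution in any dimension from the fast diffusion flow; see also \cite{GMS} and the account in \cite{GS}. Very recently it was proved in \cite{CLPZZ,BCDT} that in convex planar domains the ground state is the only positive solution.

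For $p\neq2$ and $q>p$ less is known. There is only one positive solution in a ball \cite{AY}. In smooth domains, Ercole \cite{Er} showed that for $\lambda=\lambda_{p}$ every family of positive solutions converges in $C^{1}(\overline{\Omega})$, as $q\rightarrow p$, to $\theta_{p}e_{p}$, where
\[
\theta_{p}:=\exp\left(\|e_{p}\|_{p}^{-p}\int_{\Omega}e_{p}^{p}|\ln e_{p}|\,dx\right).
\]
Brasco and Lindgren \cite{BL} proved that the ground state is unique if $p>2$, the domain is smooth and $q$ is close to $p$. We know of no result that gives a power concave solution in a general convex domain when $p\neq2$.

Here we obtain such a solution in all cases. Let $\mathcal{K}_{q}$ be the set of nonnegative $u\in W_{0}^{1,p}(\Omega)\cap C(\overline{\Omega})$, $u\not\equiv0$, that vanish on $\partial\Omega$ and for which $u^{-\gamma}:\Omega\rightarrow(0,\infty]$ is convex. Define
\[
\sigma_{q}:=\inf\left\{\mathcal{R}_{q}(u):u\in\mathcal{K}_{q}\right\}\geq\lambda_{q}.
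\]
Our main result, Theorem \ref{main}, states that for all $N\geq2$, all $1<p<q<p^{\ast}$ and every bounded convex $\Omega$, this infimum is attained by a positive function $w_{q}$ with $\|w_{q}\|_{q}=1$ and
\[
-\Delta_{p}w_{q}=\sigma_{q}w_{q}^{q-1}\quad\text{in }\Omega.
\]
A minimizer under a convexity constraint is in general only expected to satisfy a variational inequality, so the point of the theorem is that the equation holds.

This falls short of the full conjectural picture. We prove neither that (\ref{LE}) has only one positive solution, nor that $\sigma_{q}=\lambda_{q}$, which would mean that a ground state is power concave.

The proof associates with an almost minimizer $u$ the greatest solution $w$ of a logistic problem, which can be viewed as one implicit time step of a doubly nonlinear fast diffusion. The use of a convexity preserving evolution goes back to \cite{LV}. The convex envelope method of Alvarez, Lasry and Lions \cite{ALL} shows that $w$ is power concave; here maximality replaces the missing comparison principle. We then use that $\min\{u,w\}$ is again power concave, together with Picone's inequality, to show that $w$ is close to $u$. This makes $w$ an approximate solution of (\ref{LE}).

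Section 2 contains the proof of the main result and Section 3 its consequences. In Section 4 we derive the $L^{\infty}$ estimate.

\section{Power concave solutions of the super-linear problem}

Throughout this section $p$ and $q$ are fixed, and $d$ denotes the distance to $\partial\Omega$. Differential inequalities are understood in the weak sense. We use the following standard facts.

\begin{enumerate}
\item[(a)] A bounded weak solution of $-\Delta_{p}w=g\in L^{\infty}$ belongs to $C_{loc}^{1,\alpha}(\Omega)$ \cite{DB,To}. If $g$ is locally Lipschitz, then $w$ is of class $C^{2}$ on $\{\nabla w\neq0\}$, by the theory of uniformly elliptic equations. Nonnegative solutions of (\ref{LE}) are bounded \cite{Ot} and, since $\Omega$ is convex, continuous on $\overline{\Omega}$.

\item[(b)] If $0\leq w\in C^{1}$ satisfies $-\Delta_{p}w+cw^{p-1}\geq0$ in a connected open set, for a constant $c\geq0$, then $w>0$ or $w\equiv0$ there \cite{Va}.

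\item[(c)] The inverse of $-\Delta_{p}$ is continuous from $W^{-1,p'}(\Omega)$ to $W_{0}^{1,p}(\Omega)$. If $b(x,s)$ is a Carath\'{e}odory function, nondecreasing in $s$, the operator $-\Delta_{p}+b(x,\cdot)$ obeys the comparison principle, and the minimum of two of its supersolutions is a supersolution.

\item[(d)] (Picone's inequality \cite{AH}.) If $u\geq0$ and $w>0$, then
\[
|\nabla u|^{p}\geq|\nabla w|^{p-2}\nabla w\cdot\nabla\left(u^{p}/w^{p-1}\right).
\]
\end{enumerate}

Put $k:=(p-1)(1+1/\gamma)$, so that $k+1=(q-1)/\gamma$. If $z>0$ is locally Lipschitz and $w=z^{-1/\gamma}$, then
\[
|\nabla w|^{p-2}\nabla w=-\gamma^{1-p}z^{-k}|\nabla z|^{p-2}\nabla z,\qquad z^{-k-1}=w^{q-1}.
\]
Hence
\begin{equation}
-\Delta_{p}w=\gamma^{1-p}w^{q-1}\left(z\,\Delta_{p}z-k|\nabla z|^{p}\right). \label{change}
\end{equation}
We also recall that $\Delta_{p}h\geq0$ for every convex Lipschitz function $h$, as one sees by mollification. In particular $-\Delta_{p}d\geq0$.

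A minimizing sequence in $\mathcal{K}_{q}$ could converge to a function that vanishes in part of $\Omega$. To prevent this we first work in smaller classes. For $C\geq0$, let $\mathcal{K}^{C}$ be the set of $u\in\mathcal{K}_{q}$ that are positive in $\Omega$ and satisfy
\begin{equation}
-\Delta_{p}u\geq-C\|u\|_{q}^{p-q}u^{q-1}\quad\text{in }\Omega. \label{KC}
\end{equation}
This set contains $d$ and is invariant under multiplication by positive constants. Moreover,
\begin{equation}
u,w\in\mathcal{K}^{C}\quad\Longrightarrow\quad\phi:=\min\{u,w\}\in\mathcal{K}^{C}. \label{lattice}
\end{equation}
Indeed, $\phi^{-\gamma}$ is the maximum of two convex functions. Since $\|\phi\|_{q}\leq\|u\|_{q}$ and $\|\phi\|_{q}\leq\|w\|_{q}$, both $u$ and $w$ are supersolutions of $-\Delta_{p}\psi+C\|\phi\|_{q}^{p-q}\psi^{q-1}=0$, and (c) applies.

\begin{lemma}
\label{dense}Every $u\in\mathcal{K}_{q}$ is the limit in $W_{0}^{1,p}(\Omega)$ of a sequence in $\bigcup_{C\geq0}\mathcal{K}^{C}$.
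\end{lemma}

\begin{proof}
Let $0<\varepsilon<\|u\|_{\infty}$. We have $((u-\varepsilon)^{+})^{-\gamma}=\Theta(u^{-\gamma})$, where
\begin{equation}
\Theta(s):=s\,(1-\varepsilon s^{1/\gamma})^{-\gamma}\ \text{ if }0<s<\varepsilon^{-\gamma},\qquad\Theta(s):=\infty\ \text{ otherwise.} \label{trunc}
\end{equation}
The binomial series shows that $\Theta$ is convex and nondecreasing. Thus $(u-\varepsilon)^{+}\in\mathcal{K}_{q}$. This function is Lipschitz, because $u$ is locally Lipschitz on $\{u>0\}$, and it tends to $u$ as $\varepsilon\rightarrow0$. We may therefore assume that $u$ has compact support in $\Omega$ and is Lipschitz with constant $L$. Extend $u$ by zero to $\mathbb{R}^{N}$ and put
\[
v:=u^{-\gamma},\qquad h_{j}(x):=\min_{\zeta\in\mathbb{R}^{N}}\{v(x+\zeta)+j|\zeta|\},\qquad a_{j}:=h_{j}^{-1/\gamma}.
\]
The function $h_{j}$ is positive, convex and $j$-Lipschitz. By (\ref{change}),
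\begin{equation}
-\Delta_{p}a_{j}\geq-\gamma^{1-p}kj^{p}a_{j}^{q-1}. \label{aj}
\end{equation}

For $c\geq0$ the map $s\mapsto(s^{-\gamma}+c)^{-1/\gamma}$ is $1$-Lipschitz. So $a_{j}$, being a maximum of $L$-Lipschitz functions, is $L$-Lipschitz. Near any point of $\{u>0\}$ we have $a_{j}=u$ for large $j$. Outside the support of $u$ we have $h_{j}\geq j\operatorname{dist}(\cdot,\operatorname{supp}u)$, so that
\[
a_{j}\rightarrow0,\qquad|\nabla a_{j}|\leq\gamma^{-1}j\,h_{j}^{-1-1/\gamma}\rightarrow0.
\]
Since the boundary of a convex set is negligible, $a_{j}\rightarrow u$ uniformly and $\nabla a_{j}\rightarrow\nabla u$ a.e.

Now let $u_{j}:=\min\{a_{j},2Ld\}$. This function is positive and power concave in $\Omega$, and it vanishes on $\partial\Omega$. By (\ref{aj}) and (c) it satisfies (\ref{KC}) for some $C=C_{j}$. As $u\leq Ld$, on each compact subset of $\Omega$ we have $u_{j}=a_{j}$ for large $j$. Dominated convergence gives $u_{j}\rightarrow u$ in $W_{0}^{1,p}(\Omega)$.
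\end{proof}

Until Theorem \ref{main} we fix $C\geq0$ and write
\[
\sigma:=\inf\left\{\mathcal{R}_{q}(u):u\in\mathcal{K}^{C}\right\}>0.
\]
The functions $\int_{s}^{1}r^{q-1}(1-r^{\gamma})dr$ and $\int_{s}^{1}(r^{p-1}-r^{q-1})dr$ are both comparable to $(1-s)^{2}$ on $[0,1]$. Hence we can fix $B>p\sigma$ such that
\begin{equation}
B\int_{s}^{1}r^{q-1}(1-r^{\gamma})dr-\sigma\int_{s}^{1}(r^{p-1}-r^{q-1})dr\geq(1-s)^{2},\qquad0\leq s\leq1. \label{B}
\end{equation}
Define
\[
f(t):=\sigma+B(1-t^{\gamma}).
\]
The function $f(t)+Ct^{p-q}$ is strictly decreasing, positive at $t=1$, and tends to $-\infty$. So there is a unique $\kappa>1$ with
\begin{equation}
f(\kappa)=-C\kappa^{p-q}. \label{kappa}
\end{equation}

Given $u\in\mathcal{K}^{C}$ with $\|u\|_{q}=1$, we put $v:=u^{-\gamma}$ and consider the problem
\begin{equation}
-\Delta_{p}w=g(x,w),\qquad w\in W_{0}^{1,p}(\Omega),\qquad0\leq w\leq\kappa u, \label{aux}
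\end{equation}
where
\[
g(x,s):=s^{q-1}f\!\left(\frac{s}{u(x)}\right)=s^{q-1}\left(\sigma+B-Bv(x)s^{\gamma}\right).
\]
For $0\leq s\leq\kappa u(x)$ we have
\begin{equation}
-C\kappa^{p-q}s^{q-1}\leq g(x,s)\leq(\sigma+B)s^{q-1}. \label{gbound}
\end{equation}
By (\ref{KC}) and (\ref{kappa}), $\kappa u$ is a supersolution of (\ref{aux}). The energy of this problem is
\[
P(\phi):=\frac{1}{p}\|\nabla\phi\|_{p}^{p}-\int_{\Omega}\int_{0}^{\phi(x)}g(x,s)\,ds\,dx.
\]

\begin{lemma}
\label{greatest}Problem (\ref{aux}) has a solution $w$ with the following properties.
\begin{enumerate}
\item[(i)] If $U\in W_{0}^{1,p}(\Omega)$, $0\leq U\leq\kappa u$ and $-\Delta_{p}U\leq g(x,U)$, then $U\leq w$.
\item[(ii)] $P(w)\leq P(\phi)$ for every $\phi\in W_{0}^{1,p}(\Omega)$ with $w\leq\phi\leq\kappa u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $b(x,s):=Bv(x)\min\{s^{+},\kappa u(x)\}^{q-1+\gamma}$ is bounded and nondecreasing in $s$. Starting from $w_{0}:=\kappa u$, let $w_{n+1}\in W_{0}^{1,p}(\Omega)$ be the solution of
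\[
-\Delta_{p}w_{n+1}+b(x,w_{n+1})=(\sigma+B)w_{n}^{q-1},
\]
obtained by minimizing a convex functional. Comparison and induction give $0\leq w_{n+1}\leq w_{n}$. They also give $U\leq w_{n}$ for every $U$ as in (i). By dominated convergence and (c), the limit $w$ of $w_{n}$ solves (\ref{aux}) and satisfies (i).

To prove (ii), extend $g(x,\cdot)$ from the interval $[w(x),\kappa u(x)]$ to $\mathbb{R}$ by its values at the endpoints, and call the extension $\hat{g}$. It is bounded, so the corresponding energy $\hat{P}$ has a minimizer $\psi$ in $W_{0}^{1,p}(\Omega)$, and $-\Delta_{p}\psi=\hat{g}(x,\psi)$. Testing with $(w-\psi)^{+}$ and $(\psi-\kappa u)^{+}$ yields $w\leq\psi\leq\kappa u$. Thus $\psi$ solves (\ref{aux}), and $\psi=w$ by (i). Finally, $\hat{P}-P$ is constant on the set of functions lying between $w$ and $\kappa u$.
\end{proof}

The next lemma is where the convexity of $\Omega$ and the special form of $g$ are used.

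\begin{lemma}
\label{concave}The function $w$ of Lemma \ref{greatest} either vanishes identically or belongs to $\mathcal{K}^{C}$.
\end{lemma}

\begin{proof}
Suppose that $w\not\equiv0$. By (\ref{gbound}), (a) and (b), $w$ is positive and of class $C^{1}$ in $\Omega$, and of class $C^{2}$ where $\nabla w\neq0$. Since $w\leq\kappa u$, it is continuous on $\overline{\Omega}$, it vanishes on $\partial\Omega$, and $\|w\|_{q}\leq\kappa$. The last fact and (\ref{gbound}) give (\ref{KC}) for $w$.

It remains to prove that $z:=w^{-\gamma}$ is convex. By (\ref{change}), on $\{\nabla z\neq0\}$ we have
\begin{equation}
z^{2}\Delta_{p}z=H(x,z,\nabla z), \label{zeq}
\end{equation}
where
\[
H(x,s,\xi):=ks|\xi|^{p}+\gamma^{p-1}\left((\sigma+B)s-Bv(x)\right).
\]
For each $\xi$, the function $H$ is concave in $(x,s)$.

Let $Z$ be the convex envelope of $z$ and $U:=Z^{-1/\gamma}$. Since $\kappa^{-\gamma}v$ is a convex minorant of $z$, we have $w\leq U\leq\kappa u$. We shall show that $U$ satisfies the hypotheses of Lemma \ref{greatest}(i). Then $U=w$, and $z=Z$ is convex.

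\medskip\noindent\textbf{Step 1: contact points.} Fix $x\in\Omega$ and an affine function $\ell\leq Z$ with $\ell(x)=Z(x)$. Since $z\rightarrow\infty$ at $\partial\Omega$, the set $\Gamma:=\{z=\ell\}$ is compact. The point $x$ lies in its convex hull. Otherwise there is an affine $\ell'$ with $\ell'(x)>0$ and $\ell'<0$ on $\Gamma$, and then $\ell+\varepsilon\ell'\leq z$ for small $\varepsilon>0$, contradicting $\ell(x)=Z(x)$.

Hence there are finitely many $x_{i}\in\Gamma$ and weights $\alpha_{i}>0$, $\sum\alpha_{i}=1$, such that
\begin{equation}
x=\sum\alpha_{i}x_{i},\qquad Z(x)=\sum\alpha_{i}z(x_{i}),\qquad\nabla z(x_{i})=\nabla\ell. \label{contact}
\end{equation}
By the first two identities, every affine function supporting $Z$ at $x$ touches $z$ at the points $x_{i}$, so it has the same gradient as $\ell$. Thus $Z$ is differentiable, and being convex it is of class $C^{1}$.

\medskip\noindent\textbf{Step 2: the inequality on $G:=\{\nabla Z\neq0\}$.} Let $x\in G$, $\xi:=\nabla Z(x)$ and $\tau_{i}:=z(x_{i})/Z(x)$. Since $\sum\alpha_{i}\tau_{i}=1$, for small $y$ we have
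\begin{equation}
Z(x+y)\leq\sum\alpha_{i}z(x_{i}+\tau_{i}y), \label{upper}
\end{equation}
with equality at $y=0$. When $x$ varies in a compact subset of $G$, the values $z(x_{i})=\ell(x_{i})$ remain bounded and $|\nabla z(x_{i})|=|\xi|$ remains bounded away from zero. So the points $x_{i}$ stay in a compact subset of $\{\nabla z\neq0\}$, where $z$ is of class $C^{2}$, and the $\tau_{i}$ stay bounded.

Therefore (\ref{upper}) gives $Z(x+y)\leq Z(x)+\xi\cdot y+c|y|^{2}$, locally uniformly in $G$. As $Z$ is convex, $Z\in C_{loc}^{1,1}(G)$. At a point where $Z$ is twice differentiable, (\ref{upper}) also gives
\[
Z(x)^{2}D^{2}Z(x)\leq\sum\alpha_{i}z(x_{i})^{2}D^{2}z(x_{i}).
\]
Take the trace against the positive definite matrix $|\xi|^{p-2}I+(p-2)|\xi|^{p-4}\xi\otimes\xi$. Using (\ref{zeq}), (\ref{contact}) and the concavity of $H$, we obtain
\[
Z(x)^{2}\Delta_{p}Z(x)\leq\sum\alpha_{i}H(x_{i},z(x_{i}),\xi)\leq H(x,Z(x),\xi).
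\]
By (\ref{change}), this means that $-\Delta_{p}U\leq g(x,U)$ in $G$, both a.e.\ and weakly.

\medskip\noindent\textbf{Step 3: the critical set.} Let $M:=\max w=\max U$, so that $T:=\Omega\setminus G=\{U=M\}$. By (\ref{contact}), $T$ is the convex hull of the maximum points of $w$.

At such a maximum point $y$ we have $g(y,M)\geq0$. Otherwise $-\Delta_{p}(M-w)>0$ near $y$, and (b) forces $w\equiv M$ near $y$, which contradicts the equation. Since $g(\cdot,M)$ is concave, it follows that $g(x,U)\geq0$ on $T$.

Let $0\leq\varphi\in C_{0}^{\infty}(\Omega)$ and $\eta_{\varepsilon}:=\min\{1,\varepsilon^{-1}(M-\varepsilon-U)^{+}\}$. The function $\varphi\eta_{\varepsilon}$ is Lipschitz with compact support in $G$. By Step 2,
\[
\int_{\Omega}\eta_{\varepsilon}|\nabla U|^{p-2}\nabla U\cdot\nabla\varphi\,dx\leq\int_{\Omega}g(x,U)\varphi\eta_{\varepsilon}\,dx+\frac{\|\varphi\|_{\infty}}{\varepsilon}\int_{\{M-2\varepsilon<U<M-\varepsilon\}}|\nabla U|^{p}dx.
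\]
The superlevel sets of $U$ are convex subsets of $\Omega$, so their perimeters do not exceed $\mathcal{H}^{N-1}(\partial\Omega)$. By the coarea formula, the last term is at most
\[
\|\varphi\|_{\infty}\mathcal{H}^{N-1}(\partial\Omega)\sup_{\{U>M-2\varepsilon\}}|\nabla U|^{p-1}.
\]
This tends to zero because $\nabla U$ is continuous and vanishes on $T$. Letting $\varepsilon\rightarrow0$ and using $g(x,U)\geq0$ on $T$, we get $-\Delta_{p}U\leq g(x,U)$ in $\Omega$.

Finally, $(U-\varepsilon)^{+}$ is Lipschitz with compact support. Using it as a test function, and recalling (\ref{gbound}), we bound $\|\nabla(U-\varepsilon)^{+}\|_{p}$ independently of $\varepsilon$. Hence $U\in W_{0}^{1,p}(\Omega)$, as required.
\end{proof}

We now show that an almost minimizer is hardly moved by the passage from $u$ to $w$.

\begin{lemma}
\label{close}Let $u\in\mathcal{K}^{C}$ satisfy $\|u\|_{q}=1$ and $\delta:=\mathcal{R}_{q}(u)-\sigma<1$. Then the function $w$ of Lemma \ref{greatest} belongs to $\mathcal{K}^{C}$, and
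\begin{equation}
\int_{\Omega}\left(\frac{w}{u}-1\right)^{2}u^{q}dx\leq K\delta, \label{closeq}
\end{equation}
where $K$ does not depend on $u$.
\end{lemma}

\begin{proof}
Write $t:=w/u\in[0,\kappa]$ and let $\nu$ be the probability measure $u^{q}dx$. By the definition of $\sigma$ and H\"{o}lder's inequality,
\begin{equation}
\|\nabla\phi\|_{p}^{p}\geq\sigma\|\phi\|_{q}^{p}\geq\sigma\int_{\Omega}(\phi/u)^{p}d\nu\qquad\text{for all }\phi\in\mathcal{K}^{C}\cup\{0\}. \label{holder}
\end{equation}

\medskip\noindent\textbf{The set $\{t<1\}$.} Let $\phi:=\min\{u,w\}$, $\psi:=\max\{u,w\}$ and $s:=\phi/u$. We have
\[
P(\phi)+P(\psi)=P(u)+P(w),
\]
and $P(w)\leq P(\psi)$ by Lemma \ref{greatest}(ii). Hence $P(\phi)\leq P(u)$. By Lemma \ref{concave} and (\ref{lattice}), inequality (\ref{holder}) applies to $\phi$. Since $\|\nabla u\|_{p}^{p}=\sigma+\delta$,
\begin{align*}
0\geq P(\phi)-P(u) & \geq-\frac{\delta}{p}+\int_{\Omega}\left(\sigma\frac{s^{p}-1}{p}+\int_{s}^{1}r^{q-1}f(r)\,dr\right)d\nu\\
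& \geq-\frac{\delta}{p}+\int_{\Omega}(1-s)^{2}d\nu,
\end{align*}
where the last step is (\ref{B}). Thus
\begin{equation}
\int_{\{t<1\}}(1-t)^{2}d\nu\leq\frac{\delta}{p}<1. \label{below}
\end{equation}
In particular $w\not\equiv0$, so $w\in\mathcal{K}^{C}$.

\medskip\noindent\textbf{The set $\{t\geq1\}$.} Test (\ref{aux}) with $u^{p}/(w+\varepsilon)^{p-1}$, apply (d), and let $\varepsilon\rightarrow0$, using (\ref{gbound}) for dominated convergence. This gives
\[
\int_{\Omega}f(t)t^{q-p}d\nu\leq\sigma+\delta.
\]
Testing (\ref{aux}) with $w$ and using (\ref{holder}) gives
\[
\int_{\Omega}f(t)t^{q}d\nu=\|\nabla w\|_{p}^{p}\geq\sigma\int_{\Omega}t^{p}d\nu.
\]
Subtracting, we obtain $\int_{\Omega}\Psi(t)\,d\nu\leq\delta$, where
\[
\Psi(t):=(t^{p}-1)\left[Bt^{q-p}(t^{\gamma}-1)-\sigma(t^{q-p}-1)\right].
\]
For $1\leq t\leq\kappa$ we have $t^{q-p}-1=(t^{\gamma})^{p}-1\leq p\,t^{q-p}(t^{\gamma}-1)$, so
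\[
\Psi(t)\geq(B-p\sigma)(t^{p}-1)(t^{\gamma}-1)\geq c_{1}(t-1)^{2}
\]
with $c_{1}>0$. For $0\leq t<1$,
\[
\Psi(t)\geq-\sigma(1-t^{p})(1-t^{q-p})\geq-c_{2}(1-t)^{2}.
\]
The constants $c_{1}$ and $c_{2}$ do not depend on $u$. Together with (\ref{below}), these bounds yield (\ref{closeq}).
\end{proof}

\begin{theorem}
\label{main}Let $\Omega\subset\mathbb{R}^{N}$ be a bounded convex domain and let $1<p<q<p^{\ast}$. There exists $w_{q}\in\mathcal{K}_{q}\cap C^{1}(\Omega)$, positive in $\Omega$, such that $\|w_{q}\|_{q}=1$, $\mathcal{R}_{q}(w_{q})=\sigma_{q}$ and
\[
-\Delta_{p}w_{q}=\sigma_{q}w_{q}^{q-1}\quad\text{in }\Omega.
\]
In particular, $w_{q}^{-(q-p)/p}$ is convex in $\Omega$.
\end{theorem}

\begin{proof}
Fix $C\geq0$ and keep the notation above. Choose $u_{n}\in\mathcal{K}^{C}$ with $\|u_{n}\|_{q}=1$ and $\mathcal{R}_{q}(u_{n})\rightarrow\sigma$. Let $W_{n}$ be the corresponding solutions given by Lemma \ref{greatest}, and put $t_{n}:=W_{n}/u_{n}\in[0,\kappa]$.

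By Lemma \ref{close}, $W_{n}\in\mathcal{K}^{C}$ for large $n$. Moreover $\int_{\Omega}F(t_{n})u_{n}^{q}dx\rightarrow F(1)$ for every continuous function $F$ on $[0,\kappa]$. With $q':=q/(q-1)$, the choices $F(t)=t^{q}$ and $F(t)=|f(t)-\sigma|^{q'}t^{q}$ give
\[
\|W_{n}\|_{q}\rightarrow1,\qquad\left\Vert(f(t_{n})-\sigma)W_{n}^{q-1}\right\Vert_{q'}\rightarrow0.
\]

Since $-\Delta_{p}W_{n}=f(t_{n})W_{n}^{q-1}$, the sequence $W_{n}$ is bounded in $W_{0}^{1,p}(\Omega)$. As $q<p^{\ast}$, a subsequence converges in $L^{q}(\Omega)$ and a.e.\ to some $W\geq0$ with $\|W\|_{q}=1$. The right-hand sides then converge to $\sigma W^{q-1}$ in $L^{q'}(\Omega)$. By (c), $W\in W_{0}^{1,p}(\Omega)$ and
\[
-\Delta_{p}W=\sigma W^{q-1},\qquad\mathcal{R}_{q}(W)=\sigma.
\]
By (a) and (b), $W$ is positive and of class $C^{1}$ in $\Omega$, and continuous on $\overline{\Omega}$. The continuous function $W^{-\gamma}$ is the a.e.\ limit of the convex functions $W_{n}^{-\gamma}$, so it is convex.

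Since $-\Delta_{p}W\geq0$, we have $W\in\mathcal{K}^{0}\subset\mathcal{K}^{C}$. Consequently the infimum of $\mathcal{R}_{q}$ over $\mathcal{K}^{C}$ equals its infimum over $\mathcal{K}^{0}$, whatever the value of $C$. By Lemma \ref{dense}, this common value is $\sigma_{q}$. We take $w_{q}:=W$.
\end{proof}

\section{Applications}

By scaling, Theorem \ref{main} gives a power concave solution of (\ref{LE}) for each value of $\lambda$.

\begin{corollary}
\label{scal}For every $\lambda>0$, the function
\[
u_{\lambda,q}:=\left(\frac{\sigma_{q}}{\lambda}\right)^{\frac{1}{q-p}}w_{q}
\]
is a positive, power concave solution of (\ref{LE}). Its superlevel sets are convex and its only critical points are its maximum points. It has the least $L^{q}$ norm among all power concave positive solutions, and this norm does not increase when the convex domain $\Omega$ is enlarged.
\end{corollary}

\begin{proof}
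The equation follows from homogeneity, and the geometric statements from the convexity of $u_{\lambda,q}^{-\gamma}\in C^{1}(\Omega)$. If $u$ is any power concave positive solution, testing (\ref{LE}) with $u$ gives
\[
\lambda\|u\|_{q}^{q-p}=\mathcal{R}_{q}(u)\geq\sigma_{q},
\]
with equality for $u_{\lambda,q}$. Finally, extension by zero maps the class $\mathcal{K}_{q}$ of a convex domain into that of any larger one. So $\sigma_{q}$ is nonincreasing with respect to inclusion.
\end{proof}

\begin{remark}
Whenever (\ref{LE}) has only one positive solution, Corollary \ref{scal} shows that it is power concave and that $\sigma_{q}=\lambda_{q}$. Conversely, a positive solution that is not power concave, in any convex domain, would be a counterexample to uniqueness.
\end{remark}

We next compare $\sigma_{q}$ with the best constant $\lambda_{q}$ at the two ends of the super-linear range. At the lower end, the power concave solutions emanate from the resonant limit found in \cite{Er}.

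\begin{corollary}
Suppose that the convex domain $\Omega$ is smooth. As $q\rightarrow p^{+}$, we have $u_{\lambda_{p},q}\rightarrow\theta_{p}e_{p}$ in $C^{1}(\overline{\Omega})$ and
\begin{equation}
\sigma_{q}=\lambda_{p}+\lambda_{p}\ln\left(\theta_{p}\|e_{p}\|_{p}\right)(q-p)+o(q-p). \label{expansion}
\end{equation}
In particular, $\sigma_{q}-\lambda_{q}=o(q-p)$.
\end{corollary}

\begin{proof}
The convergence is the theorem of \cite{Er} recalled in the Introduction, applied to the family $u_{\lambda_{p},q}$. It implies that
\[
\left(\frac{\sigma_{q}}{\lambda_{p}}\right)^{\frac{1}{q-p}}=\|u_{\lambda_{p},q}\|_{q}\rightarrow\theta_{p}\|e_{p}\|_{p},
\]
and (\ref{expansion}) follows by taking logarithms. The same expansion holds for $\lambda_{q}$, as shown in \cite{Er} by applying this argument to ground states.
\end{proof}

\begin{corollary}
Suppose that $p<N$, and let $S$ be the best constant in the Sobolev inequality $S\|u\|_{p^{\ast}}^{p}\leq\|\nabla u\|_{p}^{p}$. Then both $\sigma_{q}$ and $\lambda_{q}$ tend to $S$ as $q\rightarrow p^{\ast}$.
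\end{corollary}

\begin{proof}
H\"{o}lder's inequality gives $\liminf\lambda_{q}\geq S$. For the upper bound, assume that the ball of radius $r$ centered at the origin is compactly contained in $\Omega$. With $p':=p/(p-1)$, put
\[
V_{\varepsilon}(\rho):=(\varepsilon+\rho^{p'})^{-\frac{N-p}{p}},\qquad\phi_{\varepsilon}(x):=\left(V_{\varepsilon}(|x|)-V_{\varepsilon}(r)\right)^{+}.
\]
The functions $V_{\varepsilon}(|x|)$ are extremals of the Sobolev inequality in $\mathbb{R}^{N}$ \cite{Ta}. Rescaling shows that $\mathcal{R}_{p^{\ast}}(\phi_{\varepsilon})\rightarrow S$ as $\varepsilon\rightarrow0$.

Now $V_{\varepsilon}(|x|)^{-\gamma}$ is the convex function $(\varepsilon+|x|^{p'})^{1/p'}$ raised to the power $\gamma(N-p)/(p-1)$. This exponent tends to $p'>1$ as $q\rightarrow p^{\ast}$. Using the function (\ref{trunc}), we conclude that $\phi_{\varepsilon}\in\mathcal{K}_{q}$ for $q$ close to $p^{\ast}$. Hence $\limsup\sigma_{q}\leq\mathcal{R}_{p^{\ast}}(\phi_{\varepsilon})$ for every $\varepsilon>0$. Since $\lambda_{q}\leq\sigma_{q}$, the proof is complete.
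\end{proof}

\section{An explicit estimate involving $L^{\infty}$ and $L^{s}$ norms of $u_{\lambda,q}$}

The quantities $\lambda\|u\|_{\infty}^{q-p}$ and $\lambda\|u\|_{q}^{q}/\|u\|_{p}^{p}$ are used in \cite{Er} to approximate $\lambda_{p}$. Their ratio is shown there to be $1+O(|q-p|)$, with a constant that depends on the domain. For $u_{\lambda,q}$, power concavity gives an explicit constant that is the same for all convex domains. The argument is a classical one for densities with a convex negative power.

\begin{theorem}
Let $u:=u_{\lambda,q}$, and let $s\geq1$ satisfy $s>N(q-p)/p$. Then
\begin{equation}
\|u\|_{\infty}^{q-p}\leq\left(1-\frac{N(q-p)}{ps}\right)^{-p}\frac{\int_{\Omega}u^{s+q-p}dx}{\int_{\Omega}u^{s}dx}. \label{linfty}
\end{equation}
The value $s=q$ is admissible for every $q\in(p,p^{\ast})$. If $q<p+p^{2}/N$, then
\begin{equation}
\lambda_{p}\leq\lambda\frac{\|u\|_{q}^{q}}{\|u\|_{p}^{p}}\leq\lambda\|u\|_{\infty}^{q-p}\leq\left(1-\frac{N(q-p)}{p^{2}}\right)^{-p}\lambda\frac{\|u\|_{q}^{q}}{\|u\|_{p}^{p}}. \label{chain}
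\end{equation}
\end{theorem}

\begin{proof}
Let $x_{0}$ be a maximum point of $u$ and $v:=u^{-\gamma}$. Convexity gives
\[
\nabla v\cdot(x-x_{0})\geq v-\|u\|_{\infty}^{-\gamma}.
\]
Since $u^{s}\in W_{0}^{1,1}(\Omega)$, the divergence of $(x-x_{0})u^{s}$ has integral zero. Therefore
\[
N\int_{\Omega}u^{s}dx=\frac{s}{\gamma}\int_{\Omega}u^{s+\gamma}\,\nabla v\cdot(x-x_{0})\,dx\geq\frac{s}{\gamma}\left(\int_{\Omega}u^{s}dx-\|u\|_{\infty}^{-\gamma}\int_{\Omega}u^{s+\gamma}dx\right).
\]
Rearranging, and applying H\"{o}lder's inequality with respect to $u^{s}dx$, we get
\[
\left(1-\frac{N\gamma}{s}\right)\|u\|_{\infty}^{\gamma}\leq\frac{\int_{\Omega}u^{s+\gamma}dx}{\int_{\Omega}u^{s}dx}\leq\left(\frac{\int_{\Omega}u^{s+p\gamma}dx}{\int_{\Omega}u^{s}dx}\right)^{1/p}.
\]
As $p\gamma=q-p$, this is (\ref{linfty}). The condition $q>N(q-p)/p$ is equivalent to $q<p^{\ast}$.

In (\ref{chain}), the first inequality follows from $\lambda\|u\|_{q}^{q}=\|\nabla u\|_{p}^{p}\geq\lambda_{p}\|u\|_{p}^{p}$. The second is immediate, and the third is (\ref{linfty}) with $s=p$.
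\end{proof}

\end{document}
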